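\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of the Andrews--Zagier asymptotics]
{A short proof of the Andrews--Zagier asymptotics for partitions without sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

Let $0<s<1$ and $q:=e^{-s}$, and consider a sequence of independent trials in
which the $n$-th trial fails with probability $q^n$. For an integer $k\ge2$,
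denote by $g_k(q)$ the probability that no $k$ consecutive trials fail. This
model comes from the work of Holroyd, Liggett, and Romik \cite{HLR} on
bootstrap percolation. They showed that, as $s\to0$,
\[
\log g_k(q)\sim-\frac{\lambda}{s},\qquad\text{where}\quad
\lambda:=\frac{\pi^2}{3k(k+1)}.
\]
The link with partitions is that $g_k(q)\prod_{n\ge1}(1-q^n)^{-1}$ enumerates
the partitions in which no $k$ consecutive integers all occur as parts.

Andrews \cite{AndPNAS} expressed $g_k$ as a double $q$-series, related $g_2$ to
a mock theta function, and conjectured that
\begin{equation}\label{eqn:Andrews}
g_k(q)\sim C_k s^{-\frac12}e^{-\frac{\lambda}{s}}
\end{equation}
for some $C_k>0$. After progress by Bringmann and Mahlburg \cite{BM}, the
conjecture was settled, with $C_k=\sqrt{2\pi}/k$, by D.~Kane and Rhoades
\cite{KR} through an analysis of transfer matrices. Numerical work of Zagier
for $k=3$, reported in \cite{BPR}, suggested that \eqref{eqn:Andrews} is the
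beginning of an expansion in powers of $s^{1/3}$ with unexpected rationality
properties. Bringmann, Parry, and Rhoades \cite{BPR} obtained such an expansion
for every $k$; the journal version of their work is joint with B.~Kane. The
purpose of this note is to give a short proof of their theorem.

To state it, let $B_n$ and $B_n(x)$ be the Bernoulli numbers and polynomials,
and define rational numbers $a_{n,r}$ by the identity in $\Q[z][[s]]$
\begin{equation}\label{eqn:h}
h(z,s)=\sum_{n,r\ge0}a_{n,r}z^ns^r
:=\exp\Bigg(\left(\frac{kz^2}{4(k+1)}-\frac{kz}{2}\right)s
-\sum_{j=1}^\infty f_{2j}(z)s^{2j}\Bigg),
\end{equation}
where
\[
f_{2j}(z):=\frac{B_{2j}}{2j(2j+1)!}\left(k^{2j}B_{2j+1}(1+z)
+(k+1)^{2j}B_{2j+1}\left(1-\frac{kz}{k+1}\right)\right).
\]
For $j\in\N$, put
\begin{align*}
b_k(j)&:=\frac{k+1}{k\pi j!}(-1)^{j+1}\sin\left(\frac{\pi j(k-1)}{k}\right)
\Gamma\left(\frac{j(k+1)}{k}\right),\\
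\beta_k(j)&:=b_k(j)(k+1)^{-j}k^{\frac{j(k+1)}{k}}
+\sum_{\substack{r,\ell\ge1\\ kr+\ell=j}}b_k(\ell)\sum_{n\ge1}
a_{n,r}(-\ell)^n(k+1)^{n-\ell}k^{\frac{\ell(k+1)}{k}-n}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.2]{BPR}}]\label{thm:main}
Let $k\ge2$ and $N\in\N_0$. Then, as $s\to0$,
\[
g_k(q)=\frac{1}{k+1}\sqrt{\frac{2\pi}{s}}\,
e^{-\frac{\pi^2}{3k(k+1)s}+\frac{s}{24}}
\Bigg(\frac{k+1}{k}+\sum_{j=1}^{kN}\beta_k(j)s^{\frac jk}
+O\left(s^{N+\frac1k}\right)\Bigg).
\]
If $0<j<k$ and $m\in\N$, then $\beta_k(j)\neq0$ and
$\beta_k(j+mk)/\beta_k(j)$ is rational.
\end{theorem}

\begin{remark}
The error term is written as $O(s^N)$ in \cite{BPR}, which is equivalent since
$N$ is arbitrary. For $k=3$ one finds
$\beta_3(4)/\beta_3(1)=-\frac{7}{192}$,
$\beta_3(7)/\beta_3(1)=-\frac{97}{6912}$, and
$\beta_3(5)/\beta_3(2)=-\frac{29}{240}$, in agreement with Zagier's values.
\end{remark}

The argument of \cite{BPR} starts from Andrews's expression for $g_k$ as an
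infinite sum of theta functions and passes to an infinite series of moments of
Wright's generalized Bessel function. That function is exponentially large at
the relevant point, and its much smaller real part is extracted with the help of
Wright's asymptotic theory. None of these steps is needed here. We work instead
with the single product
\[
H(y):=\prod_{n=0}^\infty\frac{1-(q^ny)^k}{1-(q^ny)^{k+1}}.
\]
The probability $g_k(q)$ is a Gaussian average of $H$ over the circle
$|y|=q^{1/2}$. The main observation is that on this circle $|H|^2$ is a quotient
of two theta functions, whose modular transformation cancels the Gaussian and
produces the exponential factor in Theorem \ref{thm:main}. Writing
$H=|H|^2/\overline H$ then leaves the integral of $1/H$ over an arc, which can
be expanded term by term.

The Gaussian average is an instance of the constant term method. Bringmann,
Holroyd, Mahlburg, and Vlasenko \cite{BHMV} combined this method with a saddle
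point analysis to treat $k$-run overpartitions, and noted that their techniques
do not cover $g_k$. Closest to our integral is the one used by Bringmann,
Mahlburg, and Nataraj \cite{BMN} for partitions into distinct parts without
sequences, in which $1-q^ny$ takes the place of $1-(q^ny)^{k+1}$.

In Section \ref{sec:notation} we collect three classical facts about infinite
products, with their short proofs. In Section \ref{sec:error} we derive the
Gaussian average from the definition of $g_k$ and reduce it to an integral over
an arc. We expand this integral and deduce Theorem \ref{thm:main} in Section
\ref{sec:expansion}.

\section{Notation and Preliminary Results}\label{sec:notation}

Implied constants may depend on $k$ and on other fixed parameters, such as the
length of an expansion. For $\tau>0$ let $p:=e^{-\tau}$ and
$\widetilde p:=e^{-4\pi^2/\tau}$, and for $n\in\N_0\cup\{\infty\}$ write
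$(z;p)_n:=\prod_{0\le j<n}(1-zp^j)$. We use Euler's identity and Jacobi's
triple product (see \cite[Chapter 2]{AndBook}),
\begin{align}
(z;p)_\infty&=\sum_{n=0}^\infty\frac{(-1)^np^{\frac{n(n-1)}2}z^n}{(p;p)_n},
\label{eqn:Euler}\\
\sum_{n\in\Z}p^{\frac{n^2}{2}}z^n
&=(p;p)_\infty\big(-p^{\frac12}z;p\big)_\infty
\big(-p^{\frac12}z^{-1};p\big)_\infty,\label{eqn:triple}
\end{align}
as well as the inversion formulas for the theta and eta functions
(see \cite{Rad}),
\begin{align}
\sum_{n\in\Z}(-1)^np^{\frac{n^2}{2}}e^{inv}
&=\sqrt{\frac{2\pi}{\tau}}\sum_{n\in\Z}e^{-\frac{(v-(2n+1)\pi)^2}{2\tau}},
\label{eqn:theta}\\
(p;p)_\infty&=\sqrt{\frac{2\pi}{\tau}}\,e^{-\frac{\pi^2}{6\tau}+\frac{\tau}{24}}
(\widetilde p;\widetilde p)_\infty.\label{eqn:eta}
\end{align}
The last three formulas enter only through the following identity.

\begin{lemma}\label{lem:modulus}
For $m\in\N$ and $u\in\R$, we have
\[
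\left|\big(q^{\frac m2}e^{imu};q^m\big)_\infty\right|^2
=2\cosh\left(\frac{\pi u}{s}\right)
\exp\left(-\frac{\pi^2}{3ms}-\frac{ms}{24}-\frac{mu^2}{2s}\right)\Pi_m(u),
\]
where
\[
\Pi_m(u):=\prod_{n=1}^\infty
\left(1+e^{-\frac{4\pi^2n}{ms}+\frac{2\pi u}{s}}\right)
\left(1+e^{-\frac{4\pi^2n}{ms}-\frac{2\pi u}{s}}\right).
\]
\end{lemma}

\begin{proof}
Take $\tau=ms$ and $v=mu$. By \eqref{eqn:triple}, the left side of
\eqref{eqn:theta} equals $(p;p)_\infty|(p^{1/2}e^{iv};p)_\infty|^2$, and the sum
on its right side equals
\[
e^{-\frac{v^2+\pi^2}{2\tau}}\sum_{n\in\Z}\widetilde p^{\,\frac{n(n+1)}2}
e^{\frac{(2n+1)\pi u}{s}}
=2\cosh\left(\frac{\pi u}{s}\right)e^{-\frac{v^2+\pi^2}{2\tau}}
(\widetilde p;\widetilde p)_\infty\Pi_m(u).
\]
Now divide \eqref{eqn:theta} by \eqref{eqn:eta}.
\end{proof}

The other two lemmas serve to compute the coefficients $\beta_k(j)$. The first
is an integral of Ramanujan \cite{Ram}.

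\begin{lemma}\label{lem:Ramanujan}
For $x>0$, we have
\[
\frac{\sin(\pi x)}{\pi}\int_0^\infty\frac{t^{x-1}}{(-t;p)_\infty}\,dt
=\frac{(p^{1-x};p)_\infty}{(p;p)_\infty}.
\]
\end{lemma}

\begin{proof}
Integrate $y^{x-1}/(y;p)_\infty$ around the disc $|y|\le p^{-M-1/2}$, slit along
the negative real axis, where $M\in\N$. On the circle we have
$|(y;p)_\infty|\ge p^{-(M+1)^2/2}(p^{1/2};p)_\infty^2$, so its contribution
tends to $0$ as $M\to\infty$. Hence the left side of the claim is minus the sum
of the residues at the points $y=p^{-n}$, $n\in\N_0$. This is
\[
\sum_{n=0}^\infty\frac{p^{-nx}}{(p^{-n};p)_n(p;p)_\infty}
=\frac{1}{(p;p)_\infty}\sum_{n=0}^\infty
\frac{(-1)^np^{\frac{n(n-1)}2+n(1-x)}}{(p;p)_n},
\]
and \eqref{eqn:Euler} applies.
\end{proof}

The second is the expansion of the $q$-Gamma function at a fixed real argument
(see McIntosh \cite{McI}).

\begin{lemma}\label{lem:gamma}
For fixed $x\in\R$ and $J\in\N$, we have, as $\tau\to0$,
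\[
\frac{(p^x;p)_\infty}{(p;p)_\infty}=\frac{\tau^{1-x}}{\Gamma(x)}
\exp\Bigg(\frac{x(x-1)}{4}\tau
-\sum_{j=1}^J\frac{B_{2j}B_{2j+1}(x)}{2j(2j+1)!}\tau^{2j}
+O\left(\tau^{2J+1}\right)\Bigg).
\]
\end{lemma}

\begin{proof}
Both sides vanish if $x\in-\N_0$, so exclude this case. The function
$\psi(v):=\log\frac{1-e^{-v}}{v}$ is smooth on $\R$, with $\psi(0)=0$ and
$\psi'(v)=\frac1{e^v-1}-\frac1v$. Thus, for $n\ge1$, we have
$\psi^{(n)}(0)=B_n/n$, and $\psi^{(n)}(v)\ll v^{-n}$ as $v\to\infty$. The
claimed exponent can therefore be written as
\begin{equation}\label{eqn:exponent}
-\sum_{n=1}^{2J}\frac{B_{n+1}(x)-B_{n+1}(1)}{(n+1)!}\psi^{(n)}(0)\tau^n
+O\left(\tau^{2J+1}\right).
\end{equation}
Replacing $x$ by $x+1$ divides the left side of the claim by
$1-p^x=x\tau e^{\psi(x\tau)}$. Up to the error term it does the same to the
right side, because $B_{n+1}(x+1)-B_{n+1}(x)=(n+1)x^n$. So we may assume that
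$0<x\le1$. The Euler--Maclaurin formula then gives, uniformly in $M\in\N$,
\begin{multline*}
\sum_{m=0}^{M-1}\psi((m+x)\tau)=\int_0^M\psi(v\tau)\,dv\\
+\sum_{n=0}^{2J}\frac{B_{n+1}(x)}{(n+1)!}
\left(\psi^{(n)}(M\tau)-\psi^{(n)}(0)\right)\tau^n+O\left(\tau^{2J+1}\right).
\end{multline*}
Subtract the case $x=1$, exponentiate, and let $M\to\infty$. The left side
becomes
\[
\frac{(p^x;p)_M}{(p;p)_M}\,\frac{M!}{x(x+1)\cdots(x+M-1)}
\sim\frac{(p^x;p)_\infty}{(p;p)_\infty}\,\Gamma(x)M^{1-x}.
\]
On the right side, $n=0$ gives the factor
$e^{(x-1)\psi(M\tau)}\sim(M\tau)^{1-x}$, and the remaining terms give the
exponential of \eqref{eqn:exponent}.
\end{proof}

\section{The Relative Error}\label{sec:error}

We compare $g_k$ with its expected main term by writing
\begin{equation}\label{eqn:R}
g_k(q)=\frac1k\sqrt{\frac{2\pi}{s}}\,E\,R(s),\qquad\text{where}\quad
E:=e^{-\frac\lambda s+\frac s{24}}.
\end{equation}
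The aim of this section is to express the relative error $R(s)$ in terms of
\[
H(y)=\frac{(y^k;q^k)_\infty}{(y^{k+1};q^{k+1})_\infty}.
\]
Note that $H$ is holomorphic and has no zeros in $|y|<1$, that $H(0)=1$, and
that $H(\overline y)=\overline{H(y)}$.

The first lemma is an integral form of Andrews's double series \cite{AndPNAS}.
The recurrence in its proof is the probabilistic version of a $q$-difference
equation of Bringmann, Lovejoy, and Mahlburg \cite{BLM}.

\begin{lemma}\label{lem:Gauss}
We have
\[
g_k(q)=\frac{1}{\sqrt{2\pi s}}\int_\R e^{-\frac{u^2}{2s}}
H\big(q^{\frac12}e^{iu}\big)\,du.
\]
\end{lemma}

\begin{proof}
For $j\in\N_0$, let $P_j$ be the probability that there are no $k$ consecutive
failures after trial $j$. Then $P_0=g_k(q)$ and $1-P_j\le\sum_{n>j}q^n\to0$.
The difference $P_{j+1}-P_j$ is the probability that trials $j+1,\dots,j+k$
fail, trial $j+k+1$ succeeds, and no $k$ consecutive failures follow. Hence
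\begin{equation}\label{eqn:recurrence}
P_{j+1}-P_j=q^{jk+\frac{k(k+1)}2}\left(1-q^{j+k+1}\right)P_{j+k+1}.
\end{equation}

Let $f\mapsto f^*$ be the operation on power series that multiplies the
coefficient of $y^n$ by $q^{n(n+1)/2}$. It commutes with $y\mapsto qy$ and sends
$y^mf(y)$ to $q^{m(m+1)/2}y^mf^*(q^my)$. The product defining $H$ shows that
$H(qy)-H(y)=y^kH(qy)-y^{k+1}H(y)$, and therefore
\[
H^*(qy)-H^*(y)=y^kq^{\frac{k(k+1)}2}\left(1-q^{k+1}y\right)H^*\left(q^{k+1}y\right).
\]
The function $H^*$ is entire with $H^*(0)=1$. It follows that
$D_j:=P_j-H^*(q^j)$ satisfies \eqref{eqn:recurrence} and tends to $0$. Summing
the recurrence gives
\[
\sup_{n\ge j}|D_n|\le\frac{q^j}{1-q}\,\sup_{n\ge j}|D_n|.
\]
Thus $D_j=0$ for all large $j$, and then for all $j$ by
\eqref{eqn:recurrence}. In particular $g_k(q)=H^*(1)$. This is the claim, as
one sees by integrating the Taylor series of $H$ term by term, using
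$(2\pi s)^{-1/2}\int_\R e^{-u^2/(2s)+inu}du=q^{n^2/2}$.
\end{proof}

We come to the main step, which replaces $H$ by $1/H$ and removes the Gaussian.

\begin{proposition}\label{prop:arc}
As $s\to0$, we have
\[
R(s)=\frac{k}{2\pi}\int_{-\frac\pi k}^{\frac\pi k}
\frac{du}{H\big(q^{\frac12}e^{iu}\big)}+O\left(e^{-\frac{\lambda}{4s}}\right).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Gauss},
\[
R(s)=\frac{k}{2\pi}\int_\R F(u)\,du,\qquad\text{where}\quad
F(u):=E^{-1}e^{-\frac{u^2}{2s}}H\big(q^{\frac12}e^{iu}\big).
\]
Dividing the case $m=k$ of Lemma \ref{lem:modulus} by the case $m=k+1$ yields
\begin{equation}\label{eqn:key}
F(u)\,H\big(q^{\frac12}e^{-iu}\big)
=E^{-1}e^{-\frac{u^2}{2s}}\left|H\big(q^{\frac12}e^{iu}\big)\right|^2
=\frac{\Pi_k(u)}{\Pi_{k+1}(u)}.
\end{equation}
Comparing factor by factor, we have $1\le\Pi_k(u)\le\Pi_{k+1}(u)$. Hence, for
all real $u$,
\begin{equation}\label{eqn:Fbound}
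|F(u)|\le E^{-\frac12}e^{-\frac{u^2}{4s}}\le e^{\frac{\lambda}{2s}-\frac{u^2}{4s}}.
\end{equation}
Since $\pi^2/k^2>3\lambda$, the range $|u|>\pi/k$ contributes
$O(e^{-\lambda/(4s)})$ to the integral.

For $|u|\le\pi/k$ we have
$\frac{4\pi^2}{k+1}-2\pi|u|\ge6(k-1)\lambda\ge6\lambda$, so that
$\Pi_{k+1}(u)=1+O(e^{-6\lambda/s})$ uniformly. Now \eqref{eqn:key} and
\eqref{eqn:Fbound} show that in this range
\[
\Bigg|\frac{1}{H\big(q^{\frac12}e^{-iu}\big)}-F(u)\Bigg|
=|F(u)|\left(\frac{\Pi_{k+1}(u)}{\Pi_k(u)}-1\right)
\ll e^{\frac{\lambda}{2s}-\frac{6\lambda}{s}}.
\]
Integrating and replacing $u$ by $-u$ completes the proof.
\end{proof}

\section{Relative Error in terms of Ramanujan's Integral}\label{sec:expansion}

It remains to expand the integral in Proposition \ref{prop:arc}. Set
$\alpha:=(k+1)/k$. By \eqref{eqn:Euler},
\[
\left(z;q^{k+1}\right)_\infty=\sum_{\ell=0}^\infty d_\ell z^\ell,
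\qquad\text{where}\quad
d_\ell:=\frac{(-1)^\ell q^{\frac{(k+1)\ell(\ell-1)}2}}{(q^{k+1};q^{k+1})_\ell}
\ll_\ell s^{-\ell}.
\]

\begin{proposition}\label{prop:expansion}
For $L\in\N$, we have, as $s\to0$,
\[
R(s)=1+\sum_{\ell=1}^{L-1}T_\ell(s)+O\left(s^{\frac Lk}\right),
\qquad\text{where}\quad
T_\ell(s):=d_\ell\,\frac{\left(q^{k(1-\alpha\ell)};q^k\right)_\infty}{(q^k;q^k)_\infty}.
\]
\end{proposition}

\begin{proof}
Apply Cauchy's theorem to the holomorphic function $(H(y)^{-1}-1)/y$ on the
sector $|y|\le q^{1/2}$, $|\arg y|\le\pi/k$. Parametrizing the two radii by
$y=t^{1/k}e^{\pm\pi i/k}$, we obtain
\begin{equation}\label{eqn:radii}
\frac{k}{2\pi}\int_{-\frac\pi k}^{\frac\pi k}\frac{du}{H\big(q^{\frac12}e^{iu}\big)}
=1+\frac1\pi\int_0^{q^{k/2}}
\frac{\Im\left(e^{\pi i\alpha}t^\alpha;q^{k+1}\right)_\infty}{(-t;q^k)_\infty}\,
\frac{dt}{t}.
\end{equation}
From the definition of $d_\ell$ we have $|d_{L+n}|\le|d_L||d_n|$. For
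$0\le t\le1$ it follows that
\begin{equation}\label{eqn:truncate}
\Bigg|\Im\left(e^{\pi i\alpha}t^\alpha;q^{k+1}\right)_\infty
-\sum_{\ell=1}^{L-1}d_\ell\sin(\pi\alpha\ell)t^{\alpha\ell}\Bigg|
\le|d_L|\,t^{\alpha L}\left(-t;q^{k+1}\right)_\infty.
\end{equation}
Since $\frac{1+b}{1+a}\le e^{-(a-b)/2}$ for $0\le b\le a\le1$, we also have,
for these $t$,
\[
\frac{(-t;q^{k+1})_\infty}{(-t;q^k)_\infty}
\le\exp\left(-\frac t2\left(\frac1{1-q^k}-\frac1{1-q^{k+1}}\right)\right)
\le e^{-\frac{\delta t}{s}},
\]
where $\delta>0$ depends only on $k$. Replacing the numerator in
\eqref{eqn:radii} by the finite sum in \eqref{eqn:truncate} thus causes an error
\[
\ll s^{-L}\int_0^\infty t^{\alpha L-1}e^{-\frac{\delta t}{s}}\,dt
\ll s^{(\alpha-1)L}=s^{\frac Lk}.
\]

Next, keeping a single term of \eqref{eqn:Euler} shows that
$(-t;q^k)_\infty\gg(t/s)^{2L}$ for all $t>0$. As $\alpha\ell<2L$ and
$q^{k/2}\gg1$, the remaining $L-1$ integrals may be extended to $(0,\infty)$ at
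a total cost of $O(s^{-L}s^{2L})=O(s^L)$. By Lemma \ref{lem:Ramanujan} with
$p=q^k$ and $x=\alpha\ell$, the $\ell$-th term then equals $T_\ell(s)$. The
claim follows from Proposition \ref{prop:arc}.
\end{proof}

\begin{remark}
The case $L=1$ is Andrews's conjecture \eqref{eqn:Andrews}, with relative error
$O(s^{1/k})$. It requires neither Lemma \ref{lem:Ramanujan} nor Lemma
\ref{lem:gamma}.
\end{remark}

Finally, we read off the coefficients.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:R}, we have to expand $\alpha R(s)$. Since
$\sin(\pi\ell(k-1)/k)=-\sin(\pi\alpha\ell)$, the reflection formula for the
Gamma function gives
\begin{equation}\label{eqn:gamma}
\gamma_\ell:=b_k(\ell)(k+1)^{-\ell}k^{\alpha\ell}
=\frac{\alpha(-1)^\ell k^{\alpha\ell}}{(k+1)^\ell\,\ell!\,\Gamma(1-\alpha\ell)}.
\end{equation}
Fix $\ell\in\N$. We apply Lemma \ref{lem:gamma} to the factor
$1/(q^{k+1};q^{k+1})_\ell$ of $d_\ell$, with $(\tau,x)=((k+1)s,1+\ell)$, and to
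the quotient of products in $T_\ell(s)$, with $(\tau,x)=(ks,1-\alpha\ell)$. For
$z=-\alpha\ell$ these two values of $x$ are $1-\frac{kz}{k+1}$ and $1+z$, so
that, for every $J\in\N$,
\[
\alpha T_\ell(s)=\gamma_\ell\,s^{\frac\ell k}\exp\Bigg(\kappa s
-\sum_{j=1}^Jf_{2j}(z)s^{2j}+O\left(s^{2J+1}\right)\Bigg),
\]
where
\[
\kappa=(k+1)\ell\left(-\frac{\ell-1}{2}+\frac{\ell+1}{4}+\frac{\alpha\ell-1}{4}\right)
=\frac{kz^2}{4(k+1)}-\frac{kz}{2}.
\]
In view of \eqref{eqn:h}, this says that $\alpha T_\ell(s)$ has the asymptotic
expansion $\gamma_\ell s^{\ell/k}h(-\alpha\ell,s)$. Moreover $h(z,0)=1$, and
$h(0,s)=1$ because $B_{2j+1}(1)=0$ for $j\ge1$. Proposition
\ref{prop:expansion} with $L=kN+1$ therefore gives
\[
\alpha R(s)=\alpha+\sum_{j=1}^{kN}\Bigg(\gamma_j
+\sum_{\substack{r,\ell\ge1\\ kr+\ell=j}}\gamma_\ell
\sum_{n\ge1}a_{n,r}(-\alpha\ell)^n\Bigg)s^{\frac jk}
+O\left(s^{N+\frac1k}\right),
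\]
and the coefficient of $s^{j/k}$ is $\beta_k(j)$ by definition.

Now let $0<j<k$. Then $\alpha j\notin\Z$, so $\beta_k(j)=\gamma_j\ne0$. The
number $\beta_k(j+mk)$ is a finite rational linear combination of the
$\gamma_\ell$ with $\ell\equiv j\pmod k$. For such $\ell$ we have
$\alpha\ell-\alpha j\in\Z$, and hence $\gamma_\ell/\gamma_j\in\Q$ by
\eqref{eqn:gamma} and $\Gamma(x+1)=x\Gamma(x)$. This proves the rationality
statement.
\end{proof}

\end{document}
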